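\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\FF{{\mathcal F}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\Disc{{\rm Disc}}
\def\Vol{{\rm Vol}}
\def\ndeg{{\rm ndeg}}
\def\deg{{\rm deg}}
\def\e{{\epsilon}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\title{A short proof of the power saving for $S_5$-fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic formula, with a power saving, for
the number of $S_5$-quintic fields. Chebyshev's inequality takes the place
of the Selberg sieve, and no uniformity estimate for composite moduli is
needed.
\end{abstract}

\section{Introduction}

Bhargava \cite{dodpf} found the asymptotic number of quintic fields of
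bounded discriminant by counting orbits on a lattice of rank $40$. The
first power saving in this count is due to Shankar and Tsimerman \cite{ST},
whose preprint gives the error term $O_\e(X^{399/400+\e})$. Their method
also yields the exponent $199/200$ (see \cite[Theorem 5.1]{EPW}). The
purpose of this note is to prove the sharper statement by more elementary
means.

\begin{theorem}\label{main}
For $i=0,1,2$, let $N_5^{(i)}(X)$ count the isomorphism classes of
$S_5$-quintic fields with $i$ complex places and absolute discriminant less
than $X$. Put $(d_0,d_1,d_2)=(\frac1{240},\frac1{24},\frac1{16})$. Then
$$N_5^{(i)}(X)=d_i\prod_p(1+p^{-2}-p^{-4}-p^{-5})\,X
+O_\e(X^{\frac{199}{200}+\e}).$$
\end{theorem}

\subsection{Sketch of the argument}

Bhargava's treatment of the cusp already saves a power of $X$. The problem
is to remove two kinds of lattice points from the main body of the
fundamental domain: the \emph{degenerate} points, whose rings are not orders
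in $S_5$-fields, and the points whose rings are not maximal. In \cite{ST}
the first kind is bounded by the Selberg sieve. The second is removed,
following \cite{BBP}, by inclusion--exclusion over all squarefree $d$. This
requires a uniformity estimate for each $d$, and the degenerate points have
to be subtracted from each term.

We put $z=X^{1/200}$, cut the main body into cubes of side about $z^4$, and
make two observations about a single cube.
\begin{itemize}
\item The number of primes $p\le z$ with a given splitting type has mean
$\asymp\pi(z)$ and variance $O(\pi(z))$. At a degenerate point this number
is zero for one of two fixed types. So degenerate points are rare.
\item If we ask for maximality only at the primes $p\le z$, then
inclusion--exclusion can be stopped at $d=z^2$. The error in doing so is
itself bounded by congruence conditions to moduli at most $z^4$, and these
are equidistributed in the cube.
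\end{itemize}
What remains are the orders that fail to be maximal at some prime $p>z$,
and Bhargava's original estimate for a single prime covers them.

The tools are classical. The variance argument is Tur\'an's \cite{Tu}.
Gallagher \cite{Ga} applied variance bounds to Galois groups of polynomials,
and Ellenberg, Pierce and Wood \cite{EPW} applied them to families of number
fields, with the estimates of \cite{ST} as an input. The truncation rests on
the pairing of divisors familiar from Brun's sieve. The two splitting types
are those used in \cite{dodpf} and \cite{ST}.

\subsection{Outline of the paper}

In \S2 we state the results of Bhargava that we use, and reduce the counting
to cubes. The two observations are proved in \S3 and \S4, and the proof of
Theorem \ref{main} is complete at the end of \S4. Section 5 is an optional
complement. It shows that the estimate for a single prime, which depends on
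Brakenhoff's count of subrings \cite{Br}, can be avoided as well.

\section{Quintic orders and lattice points}

Throughout, $i$ is fixed and $X$ is large. Implied constants depend at most
on $\e$.

\subsection{The parametrization}

Let $V_\Z\cong\Z^{40}$ be the lattice of quadruples $(A,B,C,D)$ of
alternating $5\times5$ integer matrices, with its action of
$G_\Z=\GL_4(\Z)\times\SL_5(\Z)$. Write $a_{12}$ for the $(1,2)$-entry of
$A$. To each $x\in V_\Z$ Bhargava attaches a quintic ring $R_x$, whose
structure constants are integer polynomials in $x$. Its discriminant
$\Disc(x)$ is a form of degree $40$.

\begin{theorem}[Bhargava \cite{hcl}]\label{param}
The $G_\Z$-orbits on $V_\Z$ classify quintic rings equipped with a sextic
resolvent. Every quintic ring is isomorphic to some $R_x$, and a maximal
order comes from exactly one orbit.
\end{theorem}

Let $V_\Z^\ndeg$ be the set of $x$ for which $R_x$ is an order in an
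$S_5$-quintic field, and let $V_\Z^\deg$ be its complement.

\subsection{Local densities}\label{local}

The densities below are from \cite[\S12]{hcl}; see also \cite[\S3]{dodpf}.

Let $T_p(5)$ and $T_p(1112)$ be the sets of $x$ for which $R_x/pR_x$ is
isomorphic to $\F_{p^5}$ and to $\F_p^3\times\F_{p^2}$, respectively. They
are defined modulo $p$, and their densities tend to $\frac15$ and
$\frac1{12}$ as $p\to\infty$.

Let $W_p$ be the set of $x$ for which $R_x$ is not maximal at $p$. It is
defined modulo $p^2$, and its density $\rho_p$ satisfies
\begin{equation}\label{rho}
1-\rho_p=(1-p^{-2})^2(1-p^{-3})^2(1-p^{-4})^2(1-p^{-5})
(1+p^{-2}-p^{-4}-p^{-5}).
\end{equation}
So for squarefree $d$, the set $W_d=\bigcap_{p\mid d}W_p$ is defined modulo
$d^2$ and has density $\rho_d=\prod_{p\mid d}\rho_p\ll d^{-2+\e}$.

\subsection{Counting orbits}

We use the fundamental domain $\FF$ for $G_\Z\backslash G_\R$ of
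\cite[\S\S2.1--2.2]{dodpf}. Its elements have the form $g=n\,a(s)\,k\lambda$.
Here $n$ and $a(s)^{-1}n\,a(s)$ are bounded and unipotent, $k$ is
orthogonal, $\lambda>0$ is a scalar, and $s=(s_1,\dots,s_7)$ has all
$s_j\gg1$. The map $a(s)$ is diagonal on $V_\R$, with determinant $1$. It
multiplies $a_{12}$ by
$$w(s)=s_1^{-3}s_2^{-1}s_3^{-1}s_4^{-3}s_5^{-6}s_6^{-4}s_7^{-2},$$
and every other coordinate by a factor $\gg w(s)$. Haar measure is
$$dg=s_1^{-12}s_2^{-8}s_3^{-12}s_4^{-20}s_5^{-30}s_6^{-30}s_7^{-20}
\,dn\,d^\times s\,dk\,d^\times\lambda.$$
Let $V_\R^{(i)}$ be the open orbit belonging to signature $(5-2i,i)$. For a
large fixed $J$, put
$$H=\{v\in V_\R^{(i)}:\|v\|\le J,\ |\Disc(v)|\ge1\},\qquad
B_g=\{v\in gH:|\Disc(v)|<X\}.$$
For any $S\subset V_\Z$ define
$$N^*(S)=C_i\int_\FF\#(S\cap B_g)\,dg,\qquad
N^*_{12}(S)=N^*(\{x\in S:a_{12}\ne0\}).$$
The constant $C_i$ is that of \cite[\S2.2]{dodpf}. With this choice, if
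$S\subset V_\Z^\ndeg$ is $G_\Z$-invariant, then $N^*(S)$ is the number of
orbits in $S\cap V_\R^{(i)}$ with $|\Disc|<X$. We quote three results from
\cite{dodpf}, namely the volume computation of \S2.6, Lemma 11, and
Proposition 19:
\begin{gather}
C_i\int_\FF\Vol(B_g)\,dg=c_iX,\qquad
c_i=d_i\,\zeta(2)^2\zeta(3)^2\zeta(4)^2\zeta(5),\label{vol}\\
N^*(\{x\in V_\Z^\ndeg:a_{12}=0\})\ll X^{39/40},\label{cusp}\\
N^*(W_p\cap V_\Z^\ndeg)\ll X/p^2\quad\mbox{uniformly in the prime }p.
\label{prime}
\end{gather}

\subsection{Reduction to cubes}

Set $z=X^{1/200}$ and $L=\lceil z^4\rceil$, so that $LX^{39/40}\ll X/z$. By
a \emph{cube} we mean a set $y+\{0,\dots,L-1\}^{40}\subset V_\Z$ that lies
in $[-X,X]^{40}$. Counting one coordinate at a time, we see that each
residue class modulo $m\le L$ makes up a proportion
\begin{equation}\label{equi}
m^{-40}\bigl(1+O(m/L)\bigr)
\end{equation}
of any cube. The next lemma is the usual Lipschitz principle, integrated
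over $\FF$ as in \cite[Proposition 12]{dodpf}.

\begin{lemma}\label{cubes}
Let $S\subset V_\Z$ and $0\le\beta\le1$. If the proportion of $S$ in every
cube is within $\eta$ of $\beta$, then
$N^*_{12}(S)=c_i\beta X+O(\eta X+X/z)$.
\end{lemma}

\begin{proof}
The set $B_g$ is empty unless $\lambda<X^{1/40}$. Fix such a $g$, and put
$\ell=\lambda w(s)$. Since $g$ is $\lambda a(s)$ times a bounded map of
determinant $1$, we have $\|g^{-1}\|\ll1/\ell$. Also $B_g$ lies in a
coordinate box centred at $0$, of volume $O(\lambda^{40})$, whose
$a_{12}$-side is $\asymp\ell$ and whose other sides are $\gg\ell$. We claim
that
\begin{equation}\label{oneg}
\#\{x\in S\cap B_g:a_{12}\neq0\}
=(\beta+O(\eta))\Vol(B_g)+O(\lambda^{40}L/\ell).
\end{equation}
The left side is zero unless $\ell\gg1$, and then the box has
$O(\lambda^{40})$ lattice points. This proves \eqref{oneg} when $\ell<L$.

If $\ell\ge L$, the box lies in $[-X,X]^{40}$ and has $O(\lambda^{40}/\ell)$
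lattice points with $a_{12}=0$. Tile $V_\R$ by the sets $y+[0,L)^{40}$ with
$y\in LV_\Z$. Under $g^{-1}$, each tile that meets the boundary of $B_g$ is
carried to within $O(L/\ell)$ of the sphere $\|v\|=J$, or of the part inside
it of one of the level sets $|\Disc(v)|=1$ and $|\Disc(v)|=X/\lambda^{40}$.
By homogeneity, these neighbourhoods have volume $O(L/\ell)$. Hence the
boundary tiles have total volume $O(\lambda^{40}L/\ell)$, and they contain
that many lattice points. Applying the hypothesis to the tiles inside $B_g$
gives \eqref{oneg}.

Now integrate \eqref{oneg} and use \eqref{vol}. The last term contributes
$$\ll L\int_0^{X^{1/40}}\lambda^{39}\,d^\times\lambda\int_{s_j\gg1}
s_1^{-9}s_2^{-7}s_3^{-11}s_4^{-17}s_5^{-24}s_6^{-26}s_7^{-18}\,d^\times s
\ll LX^{39/40}\ll X/z,$$
as required.
\end{proof}

\section{Applying Chebyshev's inequality}

\begin{lemma}\label{degenerate}
The proportion of $V_\Z^\deg$ in any cube is $O(1/\pi(z))$.
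\end{lemma}

\begin{proof}
If $x$ lies in $T_p(5)$ and in $T_q(1112)$ for some primes $p$ and $q$, then
$R_x$ is an order in a quintic field whose Galois group contains a $5$-cycle
and a transposition. That group is $S_5$. So for $\sigma=(5)$ or for
$\sigma=(1112)$, a given degenerate point lies in none of the sets
$T_p(\sigma)$.

Fix $\sigma$. Let $\delta_p$ be the density of $T_p(\sigma)$, and put
$f_p={\bf 1}_{T_p(\sigma)}-\delta_p$, so that $|f_p|\le1$. For distinct
$p,q\le z$, the function $f_pf_q$ is periodic modulo $pq$, and has mean zero
by the Chinese remainder theorem. By \eqref{equi}, its average over a cube
is $O(z^2/L)=O(z^{-2})$. Therefore $(\sum_{p\le z}f_p)^2$ has average at
most $\pi(z)+O(1)$. At a point that lies in no $T_p(\sigma)$, this function
equals $(\sum_{p\le z}\delta_p)^2\gg\pi(z)^2$. Such points thus form a
proportion $O(1/\pi(z))$ of the cube.
\end{proof}

\section{From orders to fields}

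Let $U$ be the set of $x\in V_\Z$ such that $R_x$ is maximal at every prime
$p\le z$.

\begin{lemma}\label{small}
The proportion of $U$ in any cube is $\prod_p(1-\rho_p)+O(z^{-1+\e})$.
\end{lemma}

\begin{proof}
Let $P$ be the product of the primes $p\le z$, and let $q=q(x)$ be the
product of those for which $x\in W_p$. Then
\begin{equation}\label{pair}
\Bigl|{\bf 1}_U(x)-\sum_{d\mid q,\ d\le z^2}\mu(d)\Bigr|
\le\#\{d\mid q:\ z<d\le z^2\}.
\end{equation}
This is clear if $q=1$. Otherwise choose a prime $p\mid q$, and pair each
divisor $d$ of $q/p$ with $pd$. The only terms of the sum that do not cancel
have $d\le z^2<pd$, and these satisfy $d>z$ because $p\le z$.

Now average \eqref{pair} over the cube. For $d\mid P$ with $d\le z^2$, the
condition $d\mid q(x)$ says that $x\in W_d$. By \eqref{equi}, it holds for a
proportion $\rho_d(1+O(d^2/L))$ of the points. So the proportion of $U$ is
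$$\sum_{d\mid P,\ d\le z^2}\mu(d)\rho_d
+O\Bigl(\sum_{d\le z^2}\frac{d^2\rho_d}{L}+\sum_{d>z}\rho_d\Bigr),$$
with $d$ squarefree throughout. The main term includes every squarefree
$d\le z$, so it differs from $\prod_p(1-\rho_p)$ by at most
$\sum_{d>z}\rho_d$. Since $\rho_d\ll d^{-2+\e}$, all the errors are
$O(z^{-1+\e})$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
Let $M$ be the set of $x\in V_\Z^\ndeg$ with $R_x$ maximal. By Theorem
\ref{param}, $N_5^{(i)}(X)=N^*(M)$. The set $U$ is the disjoint union of
$M$, a subset of $V_\Z^\deg$, and the set $E=(U\cap V_\Z^\ndeg)\setminus M$.
Hence
$$|N_5^{(i)}(X)-N^*_{12}(U)|\le
N^*(\{x\in M:a_{12}=0\})+N^*_{12}(V_\Z^\deg)+N^*_{12}(E).$$
The first term on the right is $O(X^{39/40})$ by \eqref{cusp}. The second is
$O(X/\pi(z))$ by Lemmas \ref{cubes} and \ref{degenerate}. Every point of $E$
lies in $W_p$ for some $p>z$, so \eqref{prime} gives
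\begin{equation}\label{large}
N^*_{12}(E)\ll X/z.
\end{equation}
Finally, Lemmas \ref{cubes} and \ref{small} give
$$N^*_{12}(U)=c_i\prod_p(1-\rho_p)\,X+O(X/z^{1-\e}).$$
By \eqref{rho} and \eqref{vol}, the coefficient of $X$ is
$d_i\prod_p(1+p^{-2}-p^{-4}-p^{-5})$. As $z=X^{1/200}$, the theorem follows.
$\Box$

\section{Complement: large primes without counting subrings}

We used \eqref{prime} only to obtain \eqref{large}. Here is a direct proof
of \eqref{large}, which needs neither Brakenhoff's bound nor a bound for the
number of resolvents of a general ring. The division into two cases follows
the geometric sieve of Ekedahl \cite{Ek} and Bhargava \cite{gs}, and the
discriminant of a discriminant is used as in \cite{vdw}. We quote three
facts.
\begin{enumerate}
\item[(a)] The polynomial $\Disc$ is irreducible \cite[Theorem 1.5]{gs}.
\item[(b)] There are $O(Y)$ orders in quintic fields with $|\Disc|<Y$, up to
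isomorphism. This follows from Theorem \ref{param} and the lattice point
count \cite[Theorem 6]{dodpf}.
\item[(c)] A quintic order $R$ comes from only one orbit, unless some $R/pR$
has subspaces of dimensions $3$ and $4$ whose product is zero
\cite[Lemma 4.4 and \S4.2]{OD}.
\end{enumerate}
Let $S$ be the set of $x\in V_\Z$ such that, for some $p>z$, the nilradical
of $R_x/pR_x$ has dimension at least $2$.

\medskip\noindent{\em Points of $S$.}
Choose $u\in V_\Z$ with $R_u\cong\Z^5$. Then $F_x(t)=\Disc(x+tu)$ is monic
of degree $40$ in $t$. Its discriminant $\Delta(x)$ is constant along the
lines $x+\Z u$, and is a nonzero polynomial by (a). Let $x\in S$, with
corresponding prime $p$. Nilpotents lie in the kernel of the trace form, so
$p^2\mid\Disc(y)$ for all $y\equiv x\pmod p$. Thus $p$ divides $F_x(0)$ and
$F_x'(0)$, and hence $p\mid\Delta(x)$.

A cube has $O(L^{39})$ points with $\Delta=0$. It meets $O(L^{39})$ of the
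lines, each in at most $L$ consecutive points. On such a line with
$\Delta\ne0$ we have $|\Delta|\le X^{O(1)}$, so $O(1)$ primes $p>z$ divide
$\Delta$. Each of them divides $\Disc$ at no more than $40(L/p+1)\ll L/z$ of
these points. So $S$ has proportion $O(1/z)$ in every cube, and Lemma
\ref{cubes} gives $N^*_{12}(S)\ll X/z$.

\medskip\noindent{\em Points of $E\setminus S$.}
Let $R=R_x$ for such a point. For $p>z$, the ring $R/pR$ is a product of
fields and at most one copy of $\F_p[t]/(t^2)$. For $p\le z$, the order $R$
is maximal at $p$. In both cases every ideal of $R/pR$ is principal, so the
dimensions of an ideal and its annihilator add up to $5$. By (c), the orbit
of $x$ is therefore determined by $R$.

Choose $p>z$ at which $R$ is not maximal. Then
$R\otimes\Z_p=A\times(\Z_p+pQ)$, with $A$ \'etale and $Q$ of rank $2$.
Replacing the second factor by $Q$ gives an order $R'\supset R$ of index
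$p$. We recover $R$ from $p$, $R'$, and a choice among the at most
$\binom52$ direct factors of rank $2$ in $R'\otimes\Z_p$. Since
$\Disc(R')=\Disc(R)/p^2$, fact (b) gives
$N^*(E\setminus S)\ll\sum_{p>z}X/p^2\ll X/z$. This proves \eqref{large}.

\end{document}
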